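# Minimax-Optimal Pre-fixed Thresholds in Free-space Quantum Key Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In free-space quantum key distribution, the receiver can counter atmospheric turbulence by discarding signals whose transmittance falls below a threshold. A threshold fixed in advance is known to be optimal when the key rate is approximated as linear in the transmittance. Here we drop this approximation and determine how much key a pre-fixed rule can guarantee over all transmittance distributions. A rule drawn at random before transmission gives exactly the same guarantee as a rule optimized afterwards with full knowledge of the channel. For one threshold, we find the optimal guarantee and threshold law in closed form. For $K$ thresholds, the least worst-case relative loss is asymptotically $\Lambda^2/(8K^2)$ without randomization and $\Lambda^2/(24K^2)$ with it, where $\Lambda$ depends only on the devices. For BB84 with noisy preprocessing, randomization improves the guarantee by an unbounded factor. We also carry the guarantees over to finite-size decoy-state BB84, with security against general attacks.

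## I. Introduction

Quantum key distribution (QKD) [1] lets two distant parties generate a key whose secrecy rests on quantum mechanics. Free-space links bring it to aircraft, ships and satellites, but turbulence makes their transmittance $\eta$ fluctuate. The law of $\eta$ is called the probability distribution of the transmission coefficient (PDTC). Background counts dominate when $\eta$ is small, so it pays to discard the weakest periods.

Erven et al. [2] identified these periods from count rates. Vallone et al. [3] used a probe laser, in a method named adaptive real-time selection (ARTS). Both optimize the threshold after collecting the data. Wang, Xu and Lo [4] then proposed pre-fixed threshold real-time selection (P-RTS), which places the threshold at the transmittance where the key rate vanishes. They proved this optimal for a rate that is linear above that point. On a log-normal example it reached 97% of their upper bound, the rate-wise integral.

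P-RTS was later extended to measurement-device-independent QKD [5]. Moschandreou et al. [6] tested it experimentally and found that the best finite-size threshold varies with the channel. Recent work continues to tune thresholds or bins to channel statistics [7,8], and finite-key statistics for non-stationary channels are studied in [9]. Fine binning approaches the rate-wise integral. To our knowledge, however, it is not known what a given number of thresholds is certain to deliver on an unknown channel, or where to place them.

Here we answer these questions, with matching converses. We show that pre-fixing costs nothing in the worst case, provided the rule is drawn at random. We solve the single-threshold problem exactly, and we find the sharp asymptotic loss for many thresholds. Table I shows the outcome for the devices considered in [4]. Two pre-fixed thresholds already guarantee more than any post-determined single threshold can.

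**Table I.** Fraction of the rate-wise integral guaranteed for every PDTC, for single-photon BB84 with the parameters of [4]. All entries are derived in this paper.

| Method | Threshold choice | Guaranteed fraction |
|---|---|---|
| ARTS [3] | one, post-determined | $\rho^*$, with $0.808<\rho^*<0.827$ |
| P-RTS [4] | one, pre-fixed | $0.790$ |
| This work | one, pre-fixed at random | the same $\rho^*$ |
| This work | two / three, pre-fixed | at least $0.94$ / $0.97$ |
| This work | $K$, pre-fixed | at least $1-0.66/K^2$ |

Several of our tools come from other fields. The passage to random rules is a minimax argument in the manner of Yao [10]. Random thresholds and equalizing distributions are familiar from one-way trading [11] and robust persuasion [12]. Worst-case ratios for other coarse signals are studied in [13,14]. The constants $1/8$ and $1/24$ arise as in polygonal approximation and high-resolution quantization [15,16].

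Section II recalls P-RTS, states the general results and applies them to single-photon BB84. Section III treats decoy states, and Section IV finite-size effects. Proofs are in the appendices. All numbers are direct evaluations of the stated formulas, and no simulation is used.

## II. Methods

### A. The P-RTS Method

For fixed devices, let $R(\eta)$ be the key rate of a static channel, and let $P$ be the PDTC. Processing every transmittance separately would give the rate-wise integral

$$R^{\rm RW}(P)=\int R\,dP. \tag{1}$$

A threshold $\tau$ instead pools all signals with $\eta\ge\tau$ into one block. In the simplified model of [4], its rate is $P(\eta\ge\tau)\,R(\langle\eta\rangle)$, where $\langle\eta\rangle$ is the mean transmittance in the block. P-RTS takes $\tau=\eta_c$, the critical transmittance up to which $R$ vanishes.

As in [4], our statements about performance assume that the probe reports the channel state correctly. Security does not depend on this (Section IV).

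### B. Framework for Selection on an Unknown Channel

Let the channel state $\theta$ range over a compact metric space. It may be $\eta$ alone, or may include the background level or the transmittance of a second arm. Let $z(\theta)\in\mathbb R^d$ be the vector of gains and error probabilities, continuous in $\theta$.

We consider any key formula that can be written, on nonnegative combinations of the $z(\theta)$, as

$$G(z)=\max_{a\in A}a\cdot z,$$

where $A$ is compact, convex and contains $0$. All formulas used below have this form. We call the functions $L(\theta)=a\cdot z(\theta)$ *linear bounds* and denote their set by $\mathcal L$. The static rate is $R=\max_{L\in\mathcal L}L$.

A *$K$-block rule* consists of measurable functions $w_1,\dots,w_K\ge0$ with $\sum_jw_j\le1$. It sends a signal to block $j$ with probability $w_j(\theta)$ and otherwise discards it. Its rate is

$$R_w(P)=\sum_jG\Big(\int w_jz\,dP\Big)=\sum_j\max_{L\in\mathcal L}\int w_jL\,dP. \tag{2}$$

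When $z$ is affine in $\eta$, each term is that of the simplified model. Since $P$ may be the empirical distribution of any sequence of states, no stationarity is assumed.

We compare three ways of choosing $w$:

1. A *deterministic pre-fixed* rule does not depend on $P$.
2. A *random pre-fixed* rule is drawn once per session, independently of the channel. Its rate is averaged over the draw.
3. A *post-determined* rule is optimized with full knowledge of $P$.

A method *guarantees* a continuous function $B(\theta)$ if its rate is at least $\int B\,dP$ for every $P$. Let $\rho_K^{\rm det}$, $\rho_K^{\rm rand}$ and $\rho_K^{\rm post}$ be the largest $\rho$ for which $\rho R$ can be guaranteed in the three cases.

For a tuple $\mathbf L=(L_1,\dots,L_K)\in\mathcal L^K$, put

$$F_{\mathbf L}=\max(0,L_1,\dots,L_K).$$

The tuple defines a rule: send a signal to the first block whose $L_j(\theta)$ is largest, and discard it if no $L_j(\theta)$ is positive.

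**Theorem 1.**

(a) A deterministic pre-fixed rule can guarantee $B$ if and only if $F_{\mathbf L}\ge B$ for some tuple $\mathbf L$.

(b) The following are equivalent:

- post-determined selection guarantees $B$;
- some random pre-fixed rule guarantees $B$;
- $\mathbb E_\pi F_{\mathbf L}\ge B$ for some probability law $\pi$ on tuples.

In particular, $\rho_K^{\rm rand}=\rho_K^{\rm post}$ for every $K$.

Scanning the data after the experiment therefore cannot improve any guarantee of this form. The proof is in Appendix A.

### C. Optimal Single Threshold

For the rest of Section II, let $\theta=\eta\in[0,1]$ and let $z$ be affine. Then $R$ is convex and Lipschitz, and any straight line lying below $R$ can serve as a linear bound. Suppose that $R=0$ on $[0,\eta_c]$ and $R>0$ on $(\eta_c,1]$, with $0<\eta_c<1$. Define

$$s=R'(\eta_c+),\qquad c(\tau)=\sup_{\eta_c<\eta\le1}\frac{\eta-\tau}{R(\eta)}\quad(\eta_c\le\tau\le1). \tag{3}$$

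Thus $1/c(\tau)$ is the slope of the steepest line through $(\tau,0)$ that stays below $R$. For convex $B$, we write $dB'$ for its second derivative as a measure, which has an atom at each kink.

**Theorem 2.**

(a) The best deterministic guarantee is

$$\rho_1^{\rm det}=\frac{s\,(1-\eta_c)}{R(1)}. \tag{4}$$

The threshold $\eta_c$ attains it, and every other threshold has worst-case fraction zero. A deterministic rule that adapts to earlier probe readings cannot do better.

(b) Let $B\ge0$ be convex and Lipschitz, and zero on $[0,\eta_c]$. One block, whether post-determined or pre-fixed at random, can guarantee $B$ if and only if

$$I(B):=\int_{[\eta_c,1)}c(\tau)\,dB'(\tau)\le1. \tag{5}$$

Hence $\rho_1^{\rm rand}=\rho_1^{\rm post}=1/I(R)$. When $I(R)$ is finite, an optimal threshold is drawn from the law $c(\tau)\,dR'(\tau)/I(R)$.

(c) If $s>0$, then

$$2-\rho_1^{\rm det}\le I(R)\le1+\ln\frac{R'(1)}{s}, \tag{6}$$

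and $\rho_1^{\rm rand}>\rho_1^{\rm det}$ unless $R$ is linear on $[\eta_c,1]$.

The linear case, in which both fractions equal one, recovers the result of [4]. In general, the optimal law keeps the P-RTS threshold with probability $1/I(R)$ and otherwise chooses a higher one. This protects rare bright signals from dilution by many marginal ones. The proof is in Appendix B.

### D. Several Thresholds

With $K$ comparators on the probe, Bob can sort signals into $K$ blocks in real time. The natural coordinate for placing the thresholds is

$$u(\eta)=\int_{\eta_c}^{\eta}\sqrt{R''/R}\;d\eta',\qquad\Lambda=u(1). \tag{7}$$

**Theorem 3.** Suppose that $s>0$ and that $R$ is twice continuously differentiable on $[\eta_c,1]$, with $R''>0$. As $K\to\infty$,

$$1-\rho_K^{\rm det}\sim\frac{\Lambda^2}{8K^2},\qquad 1-\rho_K^{\rm rand}=1-\rho_K^{\rm post}\sim\frac{\Lambda^2}{24K^2}. \tag{8}$$

Thresholds at $u=0,\Lambda/K,\dots,(K-1)\Lambda/K$ attain the first constant.

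The second constant is approached by shifting such a grid at random and refining it near its ends. Randomization thus cuts the worst-case loss by a factor of three. The proof is in Appendix C.

### E. Single-Photon BB84

Let $Y_0$ be the background yield, $\eta_d$ the detector efficiency and $e_d$ the misalignment. With $x=\eta\eta_d/Y_0$, the Shor–Preskill rate [17] is

$$R=Y_0(1+x)\,[g(e)]^+,\qquad g(e)=1-2h_2(e),\qquad e=\frac{1/2+e_dx}{1+x}. \tag{9}$$

Here $e$ is the quantum bit error rate (QBER), $h_2$ is the binary entropy, and $g$ vanishes at $e_c\approx0.11003$. Theorems 1–3 all apply. Each tangent to $g$, multiplied by $Y_0(1+x)$, is a linear bound.

We take $Y_0=10^{-5}$, $\eta_d=0.25$ and $e_d=0.03$, as in [4]. Then $s\approx0.4827\,\eta_d$, while $R(1)/(1-\eta_c)$ and $R'(1)$ are both close to $0.6112\,\eta_d$. Equations (4) and (6) give the first three rows of Table I.

Table II gives explicit rules for $K=2$ and $K=3$. A tangent minus $\rho g$ is concave, so each entry is verified by comparing the tangent with $\rho g$ at the two ends of its block.

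**Table II.** Pre-fixed rules for single-photon BB84, expressed in the QBER predicted by the probe. The last block extends down to $e_d$.

| $K$ | Thresholds | Tangent points | Guaranteed fraction |
|---|---|---|---|
| 2 | $e_c,\ 0.086$ | $e_c,\ 0.0654$ | $0.94$ |
| 3 | $e_c,\ 0.098,\ 0.068$ | $e_c,\ 0.087,\ 0.051$ | $0.97$ |

For general $K$, use the thresholds $e_c-(e_c-e_d)(j/K)^2$ with $0\le j<K$. Apply the chord bound (C1) to $g$ in the variable $e_c-e$. The relative loss is then at most

$$\frac{(e_c-e_d)\,g''(e_d)}{2|g'(e_c)|K^2}<\frac{0.66}{K^2}.$$

The picture changes if Alice uses noisy preprocessing [18], flipping her key bits with a probability optimized for each block. This raises the tolerable QBER to about 12.4%, but it removes the kink of $R$ at $\eta_c$.

**Theorem 4.** For single-photon BB84 with optimized noisy preprocessing, on devices with $0<\eta_c<1$, we have $\rho_K^{\rm post}=0$ for every $K$. If rates below a floor $r$ are disregarded, the largest $\rho$ for which one block can guarantee $\rho\,(R-r)^+$ is, as $r\to0$,

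- $\Theta(\sqrt r)$ for deterministic pre-fixed rules;
- $\Theta(1/\ln(1/r))$ for random pre-fixed rules and for post-determined rules.

For this protocol, the P-RTS prescription guarantees no positive fraction at all. The random threshold of Theorem 2 beats every deterministic rule by an unbounded factor. The proof is in Appendix D.

## III. Decoy-State BB84

Consider the intensities $k\in\{\mu,\nu,0\}$, with $\mu>\nu>0$, gains $Q_k$ and QBERs $E_k$. We use the standard channel model of [4], with $e_d>0$. The vacuum-plus-weak method [19] bounds the single-photon yield from below by $Y$ and the single-photon error yield from above by $W$, where

$$Y=\sum_ky_ke^kQ_k,\qquad W=\sum_kd_ke^kE_kQ_k,$$

$$y_\nu=\frac{\mu}{\nu(\mu-\nu)},\quad y_\mu=\frac{-\nu}{\mu(\mu-\nu)},\quad y_0=-\frac{\mu+\nu}{\mu\nu},\quad d_\nu=-d_0=\frac1\nu,\quad d_\mu=0.$$

The rate per sifted signal pulse [20], with reconciliation efficiency $f$, is

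$$R=\Big[\mu e^{-\mu}Y\big(1-h_2(W/Y)\big)-fQ_\mu h_2(E_\mu)\Big]^+. \tag{10}$$

The first term is taken to be zero unless $W<Y/2$.

Put $\alpha(t)=1+\log_2(1-t)$ and $\beta(t)=\log_2[(1-t)/t]$. Then $\alpha(t)-\beta(t)e$ is the tangent to $1-h_2(e)$ at $e=t$. It follows that (10) is the maximum of $0$ and the functions

$$L_{t,t'}=\mu e^{-\mu}\big[\alpha(t)Y-\beta(t)W\big]-fQ_\mu\big[1-\alpha(t')+\beta(t')E_\mu\big], \tag{11}$$

over $t,t'\in[e_d,1/2]$. These functions are linear in the observed statistics, so Theorem 1 applies without approximation.

Theorems 2 and 3 apply in the linear-gain model $Q_k=Y_0(1+kx)$, $E_kQ_k=Y_0(1/2+e_dkx)$. This is the usual approximation for $\mu\eta\eta_d\ll1$.

Take $\mu=0.3$, $\nu=0.05$ and $f=1.22$, again as in [4]. In the linear-gain model,

$$Y/Y_0\approx0.9973+0.9916x,\qquad W/Y_0\approx0.5127+0.03154x.$$

The rate vanishes at $x_c\approx28.1$. The slope of $R/Y_0$ in $x$ rises from $0.0918$ at $x_c$ to $0.1044$ at $\eta=1$. P-RTS therefore guarantees a fraction of about $0.88$, and by (6) no single-threshold method can guarantee $0.90$.

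Two pre-fixed thresholds at $x=x_c$ and $x=40$ guarantee $0.96$. This is verified as in Table II, using the tangents at $x_c$ and $60$.

## IV. Decoy-State BB84 with Finite-size Effects

We now turn each guarantee into a finite-key statement. The method is standard: we combine decoy-state sampling as in [21] with a key length that is linear in the counts, as in tradeoff-function proofs [22].

Alice sends $N$ phase-randomized pulses, choosing intensity $k$ with probability $p_k$. Each party chooses basis $Z$ or $X$ with probability $q_Z$ or $q_X$. We assume that Bob's receiver has a qubit squashing model with basis-independent detection. The probe reading must not depend on Bob's basis choice, but Eve may control it.

Before transmission, the parties draw a tuple $\mathbf L$ from $\pi$, and Bob sorts his detections in real time by its rule. We may take each nonzero $L_j$ to be a convex combination of the functions (11), because removing an admixture of $0$ does not decrease $F_{\mathbf L}$. Let $\alpha_j$ and $\beta_j$ be the corresponding averages of $\alpha(t)$ and $\beta(t)$.

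After all pulses have been sent, the parties announce block labels, bases, intensities and $X$ outcomes. For block $j$ and intensity $k$, let $n_{jk}$ count the $ZZ$ detections and $m_{jk}$ the $XX$ errors. Let $n$ be the total number of retained detections with matching bases. With $P_1=p_\mu\mu e^{-\mu}$, define

$$\hat S_j=P_1\sum_k\frac{y_ke^k}{p_k}n_{jk},\qquad \hat T_j=P_1\frac{q_Z^2}{q_X^2}\sum_k\frac{d_ke^k}{p_k}m_{jk},$$

$$H=\sum_j(\alpha_j\hat S_j-\beta_j\hat T_j)-\Gamma\sqrt{2n\ln(1/\varepsilon)}, \tag{12}$$

$$\Gamma=1+P_1\max_k\frac{|y_k|e^k}{p_k}+\beta(e_d)\Big[1+P_1\frac{q_Z^2}{q_X^2}\max_k\frac{|d_k|e^k}{p_k}\Big].$$

The raw key consists of the $m=\sum_jn_{j\mu}$ signal bits. The parties reconcile it with encrypted syndromes, whose lengths are fixed by announced data. They verify it with an encrypted universal hash of $\sigma=\lceil\log_2(1/\varepsilon)\rceil$ bits. They then hash all blocks together to $\min\{m,(\lfloor H\rfloor-\sigma)^+\}$ bits.

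To evaluate performance, we use the reconciliation model of [4]. Block $j$ is corrected at an expected cost of $f\bar n_jh_2(\bar E_j)$ bits, where $\bar n_j$ and $\bar E_j$ are its expected raw-key length and QBER.

**Theorem 5.** This protocol is $\varepsilon$-correct and $2\sqrt\varepsilon$-secret against general attacks. Suppose that $\mathbb E_\pi F_{\mathbf L}\ge B$. On an honest channel with any sequence $\eta_1,\dots,\eta_N$, the expected net key length is at least

$$p_\mu q_Z^2\sum_{i=1}^NB(\eta_i)-\Gamma\sqrt{\mathbb En}\,\Big(1+\sqrt{2\ln(1/\varepsilon)}\Big)-2\log_2(1/\varepsilon)-3. \tag{13}$$

By Theorem 1, every asymptotic guarantee of post-determined selection is therefore met by a pre-fixed rule, up to $O(\sqrt{N\ln(1/\varepsilon)})$ bits. The implied constant depends on neither $K$ nor the PDTC. We do not claim that this correction is optimal, and at high enough loss it exceeds the leading term. The proof is in Appendix E.

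## V. Conclusion

We have replaced the linear approximation behind P-RTS with an exact worst-case theory. The critical transmittance is the best deterministic single threshold, but a random threshold guarantees more whenever the rate has a kink there and is not linear above it. Random pre-fixed rules match the guarantees of post-determined selection for any number of blocks. A few pre-fixed thresholds bring standard BB84 within a few percent of the rate-wise integral on every channel.

These results concern selection for a given key formula, and they do not exceed the rate-wise integral. On benign distributions, such as the log-normal example of [4], little rate remains to be gained. The improvement is that the performance is now proved for every distribution, with optimal constants.

## Appendix A: Proof of Theorem 1

For any rule $w$ and tuple $\mathbf L$, we have $\sum_jw_jL_j\le F_{\mathbf L}$, with equality for the rule defined by $\mathbf L$. By (2), that rule has rate at least $\int F_{\mathbf L}\,dP$, and

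$$\max_wR_w(P)=\max_{\mathbf L}\int F_{\mathbf L}\,dP. \tag{A1}$$

We use the following case of Fan's minimax theorem [23]. Let $\mathcal X$ be compact and convex, and let $\mathcal Y$ be convex. If $\Phi$ is affine in each argument and continuous in the first, then $\max_{\mathcal X}\inf_{\mathcal Y}\Phi=\inf_{\mathcal Y}\max_{\mathcal X}\Phi$. We take $\mathcal Y$ to be the set of finitely supported distributions $P$.

(a) If $F_{\mathbf L}\ge B$, the rule of $\mathbf L$ guarantees $B$. Conversely, suppose that $w$ guarantees $B$. Take $\mathcal X=\mathcal L^K$ and $\Phi=\int(\sum_jw_jL_j-B)\,dP$. By (2), $\inf\max\Phi\ge0$. So a single tuple satisfies $\Phi\ge0$ for all $P$, including point masses. For this tuple, $F_{\mathbf L}\ge\sum_jw_jL_j\ge B$.

(b) The third statement implies the second, and the second implies the first. Assume the first. Let $\mathcal X$ be the set of probability laws on $\mathcal L^K$, which is weakly compact, and take $\Phi=\int(\mathbb E_\pi F_{\mathbf L}-B)\,dP$. By (A1), $\inf\max\Phi\ge0$. So a single $\pi$ satisfies $\Phi\ge0$ for all point masses, which is the third statement. ∎

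## Appendix B: Proof of Theorem 2

**Part (a).** Suppose that a line $L\le R$ satisfies $L^+\ge\rho R$ with $\rho>0$. Then $L(\eta_c)=0$, so its slope is at most $s$. Evaluating at $\eta=1$ gives $\rho\le s(1-\eta_c)/R(1)$. The line $s(\eta-\eta_c)$ attains this value, because $R(\eta)/(\eta-\eta_c)$ is nondecreasing. Theorem 1(a) now gives (4).

A threshold $\tau>\eta_c$ yields nothing on a point mass in $(\eta_c,\tau)$. For $\tau<\eta_c$, put almost all mass at a point of $(\tau,\eta_c)$ and the rest at $1$. The block mean is then below $\eta_c$, so the rate is zero although $R^{\rm RW}>0$.

Finally, suppose that a deterministic adaptive rule guarantees $\rho>0$ on every sequence. Send $M$ pulses at $\eta_c+M^{-2}$, followed by one pulse at either $0$ or $1$. The first continuation forces the rule to keep at least $\rho M$ of the initial pulses. Under the second, a block of $M'\ge\rho M$ pulses has key length at most

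$$M'R\Big(\eta_c+\frac{M^{-1}+1-\eta_c}{M'}\Big).$$

This tends to $s(1-\eta_c)$ as $M\to\infty$, whereas the rate-wise total is at least $R(1)$.

**Part (b), sufficiency.** The line $(\eta-\tau)/c(\tau)$ lies below $R$. The threshold $\tau$ therefore has rate at least $\int(\eta-\tau)^+dP/c(\tau)$. Draw $\tau$ from the measure $c\,dB'$, assigning any remaining probability arbitrarily. Since

$$B(\eta)=\int_{[\eta_c,1)}(\eta-\tau)^+\,dB'(\tau), \tag{B1}$$

the expected rate is at least $\int B\,dP$.

**Part (b), necessity.** The function $c$ is a supremum of decreasing affine functions of $\tau$, so it is convex and nonincreasing. It is finite on $(\eta_c,1]$ and vanishes at $1$. Also $c(\eta_c)=c(\eta_c+)=1/s$, which may be infinite.

Fix $\tau_0\in(\eta_c,1)$. Let $\mathcal M$ be the finite measure that equals $dc'$ on $(\tau_0,1)$ and has an atom $-c'(1-)=1/R(1)$ at $1$. The function $\tau\mapsto\int(\eta-\tau)^+d\mathcal M$ equals $c$ on $[\tau_0,1]$. To the left of $\tau_0$, it follows the tangent of $c$ at $\tau_0$. Hence, for $\tau\ge\eta_c$,

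$$\min\{c(\tau),c(\tau_0)\}\le\int(\eta-\tau)^+d\mathcal M\le c(\tau). \tag{B2}$$

A line $L\le R$ that is positive somewhere on $(\eta_c,1]$ has the form $\lambda(\eta-\tau)$, with $\tau\ge\eta_c$ and $\lambda c(\tau)\le1$. By (B2), $\int L^+d\mathcal M\le1$.

Now suppose that post-determined selection guarantees $B$. Applying (A1) to the normalization of $\mathcal M$ gives $\int B\,d\mathcal M\le1$. By (B1) and (B2),

$$\int\min\{c(\tau),c(\tau_0)\}\,dB'(\tau)\le1.$$

Letting $\tau_0\downarrow\eta_c$ proves (5) by monotone convergence.

**Part (c).** The atom of $dR'$ at $\eta_c$ contributes $s\,c(\eta_c)=1$ to $I(R)$. For $\tau>\eta_c$,

$$\frac{1-\tau}{R(1)}\le c(\tau)\le\frac1{R'(\tau+)}.$$

Integrating against $dR'$, and using (B1) at $\eta=1$, gives (6).

By convexity, $c(\tau)\le(1-\tau)/[s(1-\eta_c)]$, and the right side integrates to $1/\rho_1^{\rm det}$. Equality at an interior point would make $c$ affine. Then $c'(1-)=-1/R(1)$ would force $R(1)=s(1-\eta_c)$, so $R$ would be linear on $[\eta_c,1]$. Otherwise the inequality is strict on $(\eta_c,1)$, where $dR'$ has positive mass. ∎

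## Appendix C: Proof of Theorem 3

Put $v=\sqrt{\eta-\eta_c}$ and $R=v^2\gamma$. The function $\gamma$ is continuous and positive on $[\eta_c,1]$, and $du=2\sqrt{R''/\gamma}\,dv$. In particular, $\Lambda$ is finite.

**Deterministic rules.** For an interval $[a,b]\subset[\eta_c,1]$, let $C$ be the line through the points of the graph of $R$ at $a$ and $b$. Put $\delta=\sup_{(a,b)}(C-R)/R$. We have $C-R=\frac12R''(\zeta)(\eta-a)(b-\eta)$ for some $\zeta\in(a,b)$. Moreover,

$$\sup_{a<\eta<b}\frac{(\eta-a)(b-\eta)}{\eta-\eta_c}=(v_b-v_a)^2.$$

Taking extrema over $[a,b]$, we obtain

$$\frac{\min R''}{2\max\gamma}(v_b-v_a)^2\le\delta\le\frac{\max R''}{2\min\gamma}(v_b-v_a)^2. \tag{C1}$$

Thus $\delta=(1+o(1))(u_b-u_a)^2/8$, uniformly as the interval shrinks.

The line $C/(1+\delta)$ lies below $R$ on $[0,1]$ and above $R/(1+\delta)$ on $[a,b]$. Using $K$ intervals of equal $u$-length therefore gives a loss of at most $(1+o(1))\Lambda^2/(8K^2)$.

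Conversely, suppose that $F_{\mathbf L}\ge\rho R$ with $\rho>0$. The sets $\{L_j\ge\rho R\}\cap[\eta_c,1]$ are intervals covering $(\eta_c,1]$. One of them contains an interval of $u$-length $\Lambda/K$. On it, $R\ge L_j\ge\rho C$, so $1/\rho-1\ge\delta$. This proves the first relation in (8).

**Random rules.** Fix a small $d>0$ and let $J=[d,\Lambda-d]$. Let $\lambda(u,u')$ be the relative gap, at coordinate $u$, between $R$ and its tangent at coordinate $u'$. By Taylor's theorem,

$$\lambda(u,u')=(1+o(1))\,(u-u')^2/2\qquad(u'\to u), \tag{C2}$$

uniformly for $u\in J$. By convexity, $\lambda$ increases as $u'$ moves away from $u$.

Take the tangents at a grid in $[0,\Lambda]$ with spacing $\Delta$ and a uniformly random offset. For $u\in J$ and small $\Delta$, the distance to the nearest grid point is uniform on $[0,\Delta/2]$. By (C2), the expected relative gap is at most $(1+o(1))\Delta^2/24$.

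On $[0,d]$ and $[\Lambda-d,\Lambda]$, add the scaled chords of intervals of $u$-length at most $\Delta/2$. By (C1), their relative gaps are at most $(1+o(1))\Delta^2/32$. At most $(\Lambda+4d)/\Delta+3$ lines are used in all. Choosing $\Delta=(\Lambda+4d)/(K-3)$ gives

$$\limsup_{K\to\infty} K^2(1-\rho_K^{\rm rand})\le(\Lambda+4d)^2/24.$$

For the converse, choose $P$ so that $R\,dP$ is proportional to $du$ on $J$ and vanishes elsewhere. Every line below $R$ is dominated on $[\eta_c,1]$ by a tangent at a point of that interval. So $F_{\mathbf L}$ is at most the maximum of $K+1$ tangents.

Let $D(u)$ be the distance to the nearest of their tangent points, and put $y_*=|J|/(2K+2)$. The set where $D\le y$ has length at most $2(K+1)y$. Therefore

$$\int_J\frac{\min(D,y_*)^2}{2}\,du\ge\int_0^{y_*}y\,\big[|J|-2(K+1)y\big]\,dy=\frac{|J|^3}{24(K+1)^2}.$$

Using (C2), the monotonicity of $\lambda$ and (A1), and dividing by $|J|$, we find

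$$\liminf_{K\to\infty} K^2(1-\rho_K^{\rm post})\ge(\Lambda-2d)^2/24.$$

Letting $d\to0$ completes the proof. ∎

## Appendix D: Proof of Theorem 4

**The rate vanishes quadratically.** Let $q$ be the flip probability. Put $y=(1-2q)^2$, $b=(1-2e)^2$ and

$$\varphi(t)=\ln2\,\Big[1-h_2\Big(\frac{1+\sqrt t}{2}\Big)\Big]=\sum_{n\ge1}\frac{t^n}{2n(2n-1)}.$$

The key rate per detection, in nats, is [18,24]

$$\psi(b,y)=\varphi(by)-\varphi\big(b+y(1-b)\big)+\varphi(b).$$

It equals Eve's minimal conditional entropy at phase error $e$, minus the reconciliation cost [24]. The minimal entropy is convex in $e$ because Eve can mix attacks, and the reconciliation cost is concave. So $\max_y\psi$ is convex in $e$, and the framework of Section II.C applies.

All Taylor coefficients of $\varphi$ are nonnegative, and $\varphi(1)=\ln2$. Expanding about $0$ and about $b$ gives, for $0\le y\le1$,

$$A_1y-y^2\ln2\le\psi\le A_1y-A_2y^2, \tag{D1}$$

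$$A_1=\frac b2-(1-b)\varphi'(b),\qquad A_2=\frac{(1-b)^2}2\varphi''(b)-\varphi(b)+\frac b2.$$

Since $\varphi'(b)=\operatorname{artanh}(\sqrt b)/(2\sqrt b)$, evaluation shows that $A_1(0.56)<0<A_1(0.57)$. Let $b_c$ be a zero of $A_1$ between these values. The identity $4b\varphi''+2\varphi'=1/(1-b)$ gives $\varphi''(b_c)=1/(4b_c)$. Hence

$$A_1'(b_c)=\frac12+\frac{b_c}{2(1-b_c)}-\frac{1-b_c}{4b_c}>0,$$

$$A_2(b_c)\ge\frac{0.43^2}{8(0.57)}-\frac{0.57^2}{12}-\frac{0.57^3}{30}-\frac{0.57^4}{56(0.43)}>0.$$

By (D1), near $b_c$ the quantity $\max_y\psi$ lies between two positive multiples of $[(b-b_c)^+]^2$. It also vanishes at $b=0$, so convexity identifies $b_c$ as the critical point. Now $b$ is a smooth function of $\eta$ with positive derivative. Writing $\chi=\eta-\eta_c$, we conclude that there are constants $k_1,k_2>0$ with

$$k_1\chi^2\le R\le k_2\chi^2\qquad\text{on }[\eta_c,1]. \tag{D2}$$

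**No floor.** Since $s=0$, every line below $R$ is nonpositive on some interval immediately to the right of $\eta_c$. Thus $F_{\mathbf L}/R\to0$ as $\eta\downarrow\eta_c$, for every tuple. This ratio is at most one, so dominated convergence gives $\mathbb E_\pi F_{\mathbf L}/R\to0$ for every $\pi$. By Theorem 1(b), $\rho_K^{\rm post}=0$.

**With a floor.** For $0<\chi\le(1-\eta_c)/2$, Eq. (D2) and convexity give

$$\frac1{4k_2\chi}\le c\le\frac1{4k_1\chi},\qquad k_1\chi\le R'\le4k_2\chi. \tag{D3}$$

Let $B=(R-r)^+$, and define $\eta_r$ by $R(\eta_r)=r$. Then $\eta_r-\eta_c=\Theta(\sqrt r)$.

A line $L\le R$ with $L^+\ge\rho B$ and $\rho>0$ has its zero in $[\eta_c,\eta_r]$. Its slope is therefore at most $1/c(\eta_r)=\Theta(\sqrt r)$, and evaluating at $1$ gives $\rho=O(\sqrt r)$. The line $(\eta-\eta_r)/c(\eta_r)$ attains this order, by convexity of $B$.

For random rules, Theorem 2(b) gives $\rho=1/I(B)$, where

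$$I(B)=c(\eta_r)R'(\eta_r+)+\int_{(\eta_r,1)}c\,dR'.$$

Split the integral into intervals on which $\chi$ grows by the factor $8k_2/k_1$. By (D3), each complete interval within $\chi\le(1-\eta_c)/2$ contributes $\Theta(1)$, and there are $\Theta(\ln(1/r))$ of them. The remaining terms are $O(1)$. ∎

## Appendix E: Proof of Theorem 5

Correctness follows from the verification hash. For secrecy we use the phase-error theorem [25,26] in the following form. Suppose that, except with probability $\varepsilon$, the phase-error pattern of the $m$ raw bits lies in a set of size at most $2^{m-H}$. Here $H$ depends on announced data, and the set may also depend on the photon numbers. Then, with encrypted reconciliation, dual-universal hashing to at most $\lfloor H\rfloor-\sigma$ bits gives a $\sqrt{2(\varepsilon+2^{-\sigma})}$-secret key.

In the virtual protocol, both parties measure $X$ in every single-photon round with matching bases. Let $S_j$ be the number of single-photon raw bits in block $j$, and $T_j$ the number of their phase errors.

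Condition on the photon numbers, the detections, the labels and the set of rounds with matching bases. Condition also on the error indicators of the single-photon rounds, and on the bases and $XX$ errors of all other rounds. The intensities, and the common bases of the single-photon rounds, remain independent across rounds. A pulse with $l$ photons has intensity $k$ with probability proportional to $p_ke^{-k}k^l$. A single-photon round is $ZZ$ or $XX$ with odds $q_Z^2:q_X^2$.

Write

$$\Xi=\sum_j\big[\alpha_j(\hat S_j-S_j)-\beta_j(\hat T_j-T_j)\big]$$

as a sum of $n$ single-round terms. Each has absolute value at most $\Gamma$. The coefficients of Section III satisfy

$$\sum_ky_kk=\sum_kd_kk=1,\qquad\sum_ky_kk^l\le0\le\sum_kd_kk^l\quad(l\ne1),$$

with $0^0=1$. Each term therefore has conditional mean zero if $l=1$, and nonpositive conditional mean otherwise. By Hoeffding's inequality, $\Xi\le\Gamma\sqrt{2n\ln(1/\varepsilon)}$ except with probability $\varepsilon$. Equivalently,

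$$\sum_j(\alpha_jS_j-\beta_jT_j)\ge H. \tag{E1}$$

The inequality $2^{\alpha-1}(1+2^{-\beta})\le1$ defines a convex set containing every pair $(\alpha(t),\beta(t))$. It therefore holds for $(\alpha_j,\beta_j)$. With $S=\sum_jS_j$, the sum of $2^{\sum_j(\alpha_jS_j-\beta_jT_j)-S}$ over all single-photon error patterns is then at most one.

Hence at most $2^{S-H}$ such patterns satisfy (E1). Allowing every pattern on the other $m-S$ bits gives at most $2^{m-H}$ patterns in all. This proves $2\sqrt\varepsilon$-secrecy for each tuple, and hence for a random tuple.

On the honest channel, with the tuple fixed,

$$\mathbb E\hat S_j=P_1q_Z^2\sum_{i\in j}Y(\eta_i),\qquad\mathbb E\hat T_j=P_1q_Z^2\sum_{i\in j}W(\eta_i),$$

where the sums run over the pulses assigned to block $j$. The reconciliation cost is at most the tangent bound that appears in (11). The expectation of $\sum_j(\alpha_j\hat S_j-\beta_j\hat T_j)$, minus that cost, is thus at least $p_\mu q_Z^2\sum_iF_{\mathbf L}(\eta_i)$.

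Since $\sum_j(\alpha_jS_j-\beta_jT_j)\le m$, capping the key length at $m$ costs at most $\Xi^+$. The conditional mean of $\Xi$ is nonpositive and its conditional variance is at most $\Gamma^2n$, so this costs at most $\Gamma\sqrt n$ in conditional expectation. Rounding and the two terms $\sigma$ cost at most $2\log_2(1/\varepsilon)+3$ bits. Averaging over $\pi$ and using $\mathbb E\sqrt n\le\sqrt{\mathbb En}$ gives (13). ∎

## References

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing* (1984), p. 175.

[2] C. Erven et al., New J. Phys. **14**, 123018 (2012).

[3] G. Vallone et al., Phys. Rev. A **91**, 042320 (2015).

[4] W. Wang, F. Xu and H.-K. Lo, Phys. Rev. A **97**, 032337 (2018); arXiv:1712.08949.

[5] W. Wang, F. Xu and H.-K. Lo, arXiv:1910.10137.

[6] E. Moschandreou, B. J. Rollick, B. Qi and G. Siopsis, Phys. Rev. A **103**, 032614 (2021).

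[7] Y. Yang, I. Afxenti and M. Safari, arXiv:2605.16678.

[8] A. A. E. Hajomer et al., arXiv:2608.20088.

[9] V. Mannalath, V. Zapatero, K. Tamaki and M. Curty, arXiv:2607.17690.

[10] A. C.-C. Yao, in *Proc. 18th Symposium on Foundations of Computer Science* (1977), p. 222.

[11] R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin, Algorithmica **30**, 101 (2001).

[12] Y. Babichenko, I. Talgam-Cohen, H. Xu and K. Zabarnyi, arXiv:2105.13870.

[13] A. Bhatt, B. Nazer, O. Ordentlich and Y. Polyanskiy, IEEE Trans. Inf. Theory **67**, 2472 (2021).

[14] S. Agrawal, Y. Feng and W. Tang, arXiv:2602.01066.

[15] D. E. McClure and R. A. Vitale, J. Math. Anal. Appl. **51**, 326 (1975); P. M. Gruber, Forum Math. **5**, 281 (1993).

[16] R. M. Gray and D. L. Neuhoff, IEEE Trans. Inf. Theory **44**, 2325 (1998).

[17] P. W. Shor and J. Preskill, Phys. Rev. Lett. **85**, 441 (2000).

[18] B. Kraus, N. Gisin and R. Renner, Phys. Rev. Lett. **95**, 080501 (2005).

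[19] X. Ma, B. Qi, Y. Zhao and H.-K. Lo, Phys. Rev. A **72**, 012326 (2005).

[20] D. Gottesman, H.-K. Lo, N. Lütkenhaus and J. Preskill, Quantum Inf. Comput. **4**, 325 (2004).

[21] C. C. W. Lim, M. Curty, N. Walenta, F. Xu and H. Zbinden, Phys. Rev. A **89**, 022307 (2014).

[22] L. Kamin, J. Burniston and E. Y.-Z. Tan, arXiv:2504.12248.

[23] K. Fan, Proc. Natl. Acad. Sci. USA **39**, 42 (1953).

[24] E. Woodhead, A. Acín and S. Pironio, Quantum **5**, 443 (2021).

[25] M. Koashi, New J. Phys. **11**, 045018 (2009).

[26] M. Hayashi and T. Tsurumaru, New J. Phys. **14**, 093014 (2012).
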